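\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\hil}{\mathcal H}
\newcommand{\al}{\mathcal A}
\newcommand{\Pc}{\mathcal P}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Power Law Decay of the Canonical Entanglement Spectrum in Chiral CFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conformal net associates a canonical intermediate type I factor to any two intervals with disjoint closures. The vacuum restricts to a density matrix on this factor, whose von Neumann entropy is the canonical entanglement entropy. We prove that in every local conformal net the eigenvalues of this density matrix decay as a power, with an exponent depending only on the central charge $c$. Hence its R\'enyi entropies of all orders $\alpha>(2c+3)/(2c+6)$ are finite, and they grow at most logarithmically when the intervals approach each other. We then obtain the first two terms of the canonical entanglement entropy at large distance. Their coefficients are explicit and depend only on the lowest positive eigenvalue of the conformal Hamiltonian and on its multiplicity.
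\end{abstract}

\section{Introduction}

The entanglement of a pure state of a bipartite quantum system is encoded in the eigenvalues $p_1\ge p_2\ge\dots$ of its reduced density matrix $\rho$. It is usually summarized by the von Neumann entropy and by the R\'enyi entropies
\[
S_1=-\tr\rho\log\rho\,,\qquad S_\alpha=\frac1{1-\alpha}\log\tr\rho^\alpha\,,
\]
which decrease with $\alpha$. The orders $\alpha<1$ carry information that $S_1$ does not. One of them is finite exactly when $p_n=O(n^{-1-\beta})$ for some $\beta>0$, that is, when the state can be approximated within $\varepsilon$ by a number of Schmidt terms polynomial in $1/\varepsilon$. None of these quantities is defined for a sharply localized region in quantum field theory, where local algebras are of type III.

The split property provides a substitute. If $\al$ is a conformal net and $I_1,I_2$ are intervals with disjoint closures, there is a canonical type I factor $\al(I_1)\subset\mathcal F\subset\al(I_2)'$ \cite{DL}. The von Neumann entropy $E_C$ of the vacuum on $\mathcal F$ is the \emph{canonical entanglement entropy} \cite{LX}, also known as reflected entropy \cite{DF}. Longo and Xu proved it finite for the free Fermi net \cite{LX}. Panebianco and Wegener extended this to the $U(1)$-current, the $SU(n)$ loop group nets and a family of Virasoro nets, and conjectured that the trace-class condition should be enough in general \cite{PW}. Henriques and Tener have since shown that every conformal net satisfies this condition \cite{HT}. Xu deduced that the mutual information is always finite \cite{Xu}, but the mutual information bounds $E_C$ only from below.

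In this work we control the whole spectrum of the vacuum on $\mathcal F$. For every local conformal net, with central charge $c$, we show that
\begin{equation}\label{eq:intro1}
p_n=O(n^{-1-\beta})\quad\text{for all }\beta<\frac3{2c+3}\,,\qquad\text{so that}\quad S_\alpha<\infty\quad\text{for all }\alpha>\alpha_c:=\frac{2c+3}{2c+6}\,.
\end{equation}
Since $\alpha_c<1$, this contains the finiteness of $E_C$, in particular for all the local nets treated in \cite{PW}. Our bound is uniform in the position of the intervals. If $x\in(0,1)$ is their cross ratio, it gives $S_\alpha\le(c/3+o(1))\log\frac1{1-x}$ as the intervals approach each other.

The uniformity also allows us to compute $E_C$ for distant intervals. Bueno and Casini conjectured from numerical data that it exceeds the mutual information by a logarithmic factor \cite{BC}. Camargo, Hackl, Heller, Jahn and Windt derived this behaviour by lattice arguments and found some coefficients numerically \cite{CHHJW}. Let $h\in\{1,2\}$ be the lowest positive eigenvalue of the conformal Hamiltonian $L_0$ and $d$ its multiplicity. We prove that, as $x\to0$,
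\begin{equation}\label{eq:intro2}
E_C\sim2hd\,N_h\Big(\frac x4\Big)^{2h}\log\frac1x\,,\qquad N_1=\frac14-\frac4{3\pi^2}\,,\quad N_2=\frac14-\frac{512}{315\pi^2}\,,
\end{equation}
and we determine the next term. We know of no earlier result of the form \eqref{eq:intro1} for general nets, and of no earlier exact value of these coefficients.

The proof of \eqref{eq:intro1} realizes $\rho$ as a state of the net itself, which agrees with the vacuum on a half circle and on its complement. We split $\rho^{1/2}$ into $e^{-sL_0/2}\rho^{1/2}$ and a remainder. The remainder is small because $\rho$ has finite energy. The first part has trace norm polynomial in $1/s$, although $\tr e^{-sL_0}$ grows faster than any power. This is the main point, and it comes from a domination of the two-interval vacuum by a product state, which we derive from a quantum energy inequality.

The paper is organised as follows. Section \ref{sec:2} contains four lemmas on natural cones and the facts on conformal nets that we need. Section \ref{sec:3} proves the main result, Theorem \ref{thm:main}. Section \ref{sec:4} treats short and large distances, and Section \ref{sec:5} lists what remains open.

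\section{Mathematical background}\label{sec:2}

Scalar products are linear in the second variable, and $|u)(v|$ is the operator $(v|\cdot)u$. Constants $C$ may change from line to line. They depend only on the net and on the exponents under consideration.

\subsection{Natural cones}

Let $M$ be a von Neumann algebra on $\hil$ with a standard, namely cyclic and separating, unit vector $\Omega$. Denote by $\Delta$, $J$, $\sigma_t$ the modular objects and set $\iota(a)=\Delta^{1/4}a\Omega$. For another standard vector $\Phi$ we write $\Delta_\Phi$ and $\iota_\Phi$. Vectors are ordered by the natural cone $\Pc=\overline{\iota(M_+)}$. We recall the following facts \cite[Section 2.5.4]{BR}.
\begin{itemize}
\item[(p1)] $\Pc$ is self-dual, pointwise fixed by $J$, and invariant under $aJaJ$ for $a\in M$. Each normal positive functional has a unique representative in $\Pc$. A separating vector of $\Pc$ is standard and has the same $J$ and $\Pc$.
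\item[(p2)] $\iota$ is an order isomorphism from the self-adjoint part of $M$ onto the set of vectors lying between $-t\Omega$ and $t\Omega$ for some $t>0$.
\item[(p3)] If a positive functional has the form $\psi=(k|\iota(\cdot))$, then $k\in\Pc$, and we call $k$ the \emph{density} of $\psi$ relative to $\Omega$. If $0\le\psi\le\lambda(\Omega|\cdot\Omega)$, then $\psi$ has a density and $0\le k\le\lambda\Omega$.
\end{itemize}

The first lemma is a form of the Beurling--Deny inequality for noncommutative Dirichlet forms \cite{Ci}. The null energy of vectors in the natural cone was studied in the same spirit in \cite[Section 5]{CF}.

\begin{lem}\label{lem:BD}
Let $R$ be a self-adjoint contraction on $\hil$ such that $R\otimes1$ preserves the natural cone of $M\otimes M_2(\mathbb C)$. Let $v$ be a unit vector inducing a faithful state of $M$, and let $\xi\in\Pc$ represent this state. Then $(\xi|(1-R)\xi)\le2(v|(1-R)v)$.
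\end{lem}

\begin{proof}
The map $a\xi\mapsto av$ is an isometry in $M'$. So $v=JuJ\xi$ and $Jv=u\xi$ for an isometry $u\in M$. Realize the standard form of $M\otimes M_2(\mathbb C)$ on $\hil\otimes M_2(\mathbb C)$, with conjugation $\tilde J$ and matrix units $e_{ij}$. Setting $a_\pm=1\otimes e_{11}\pm u\otimes e_{21}$, its cone contains
\[
V_\pm=a_\pm\tilde Ja_\pm\tilde J(\xi\otimes e_{11})=\xi\otimes e_{11}\pm v\otimes e_{12}\pm Jv\otimes e_{21}+uv\otimes e_{22}\,.
\]
Hence $(V_+|(R\otimes1)V_-)\ge0$. The hypothesis also implies that $R$ commutes with $J$, so this inequality reads $2(v|Rv)\le(\xi|R\xi)+(uv|Ruv)\le(\xi|R\xi)+1$.
\end{proof}

The next lemma is an instance of interpolation between rows and columns \cite{Pi}.

\begin{lem}\label{lem:interp}
Let $\xi_j$ be vectors such that $\sum_j(\xi_j|a\xi_j)=(\Omega|a\Omega)$ for all $a\in M\cup M'$. Then $\xi_j=\iota(y_j)$ with $y_j\in M$, and $\sum_j\|\iota_\Phi(y_j)\|^2\le1$ for every standard unit vector $\Phi$.
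\end{lem}

\begin{proof}
The isometry $a'\Omega\mapsto(a'\xi_j)_j$ intertwines $M'$. Its components $a_j\in M$ satisfy $a_j\Omega=\xi_j$ and $\sum a_j^*a_j=1$. In the same way we find $a_j'\in M'$. The operators $w_j=Ja_j'^*J\in M$ then satisfy
\[
\sum\nolimits_jw_jw_j^*=1\,,\qquad\Delta^{1/2}w_j\Omega=a_j'\Omega=a_j\Omega\,.
\]
Apply the three lines theorem to $(b'\Omega|\sigma_t(w_j)c'\Omega)=(c'^*b'\Omega|\Delta^{it}w_j\Omega)$, with $b',c'\in M'$. It shows that $\sigma_t(w_j)$ has a bounded, weakly continuous, $M$-valued extension to $-1/2\le\operatorname{Im}t\le0$, analytic in the interior, with $\sigma_{t-i/2}(w_j)=\sigma_t(a_j)$. Then $y_j=\sigma_{-i/4}(w_j)$ satisfies $\iota(y_j)=\xi_j$.

Take finitely many vectors $\zeta_j$ with $\sum\|\zeta_j\|^2\le1$ and with bounded spectral support for $\log\Delta_\Phi$. The function
\[
f(s)=\sum\nolimits_j\big(\Delta_\Phi^{1/2-\bar s}\zeta_j\,\big|\,\sigma_{-is}(w_j)\Phi\big)\,,\qquad0\le\operatorname{Re}s\le1/2\,,
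\]
is bounded, continuous and analytic in the interior. On the boundary we have $|f(it)|^2\le\sum\|\sigma_t(w_j)^*\Phi\|^2\le1$ and $|f(1/2+it)|^2\le\sum\|\sigma_t(a_j)\Phi\|^2\le1$. Therefore $|f(1/4)|=|\sum(\zeta_j|\iota_\Phi(y_j))|\le1$.
\end{proof}

The last two lemmas are needed only in Section \ref{sec:4}. The first one adapts Araki's proof of the Powers--St\o rmer inequality, see \cite[Section 2.5.4]{BR}.

\begin{lem}\label{lem:stable}
Let $\xi_1,\xi_2\in\Pc$ represent functionals with densities $k_1,k_2$. If $\xi_1+\xi_2\ge\Omega/2$, then $\|\xi_1-\xi_2\|\le2\|k_1-k_2\|$.
\end{lem}

\begin{proof}
Put $\Phi=\xi_1+\xi_2$ and $D=\xi_1-\xi_2$. For self-adjoint $a\in M$, (p1) gives
\begin{equation}\label{eq:order}
\|\iota(a)\|^2=(\Omega|aJaJ\Omega)\le2(\Omega|aJaJ\Phi)\le4(\Phi|aJaJ\Phi)\,.
\end{equation}
In particular $\Phi$ is separating, hence standard. As $-\Phi\le D\le\Phi$, we have $D=\iota_\Phi(a)$ for a self-adjoint $a$, and \eqref{eq:order} becomes $\|\iota(a)\|\le2\|D\|$. The spectral measure of $\log\Delta_\Phi$ in $D=JD$ is even, so
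\[
\|D\|^2\le(D|\Delta_\Phi^{-1/4}D)=\operatorname{Re}(D|a\Phi)=(\xi_1|a\xi_1)-(\xi_2|a\xi_2)=(k_1-k_2|\iota(a))\le2\|k_1-k_2\|\,\|D\|\,.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:trial}
Let $z\in M$ be self-adjoint with $\|z\|\le1$, and set $w=\int_\R\sigma_t(z)\,dt/\cosh2\pi t$. Then $\Omega+\iota(w)\ge\Omega/2$, and this vector represents the functional with density $\Omega+\iota(z)+wJwJ\Omega$.
\end{lem}

\begin{proof}
We have $\int e^{itu}dt/\cosh2\pi t=1/(2\cosh(u/4))$. So $\|w\|\le\|z\|/2$, which gives the first claim, and $(\Delta^{1/4}+\Delta^{-1/4})\iota(w)=\iota(z)$. Since $J\iota(w)=\iota(w)$, for $a\in M$ we get
\[
(\iota(w)|a\Omega)+(\Omega|a\,\iota(w))=(\Delta^{-1/4}\iota(w)|\iota(a))+(\Delta^{1/4}\iota(w)|\iota(a))=(\iota(z)|\iota(a))\,.
\]
It remains to check that $(\iota(w)|a\,\iota(w))=(wJwJ\Omega|\iota(a))$ for self-adjoint $w$. If $w$ is entire for $\sigma_t$ and $y=\sigma_{-i/4}(w)$, then $\iota(w)=y\Omega=JyJ\Omega$ and $\Delta^{1/4}wJwJ\Omega=yJy^*J\Omega$. Both sides then equal $(yJy^*J\Omega|a\Omega)$. The general case follows by bounded strong approximation.
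\end{proof}

\subsection{Conformal nets and the canonical entanglement spectrum}

By a \emph{conformal net} we mean a local, irreducible, diffeomorphism covariant net $(\al,U,\Omega)$ on $S^1$ in its vacuum representation on $\hil\neq\mathbb C\Omega$, as in \cite{CKLW}. We denote by $\omega$ the vacuum state and by $L_n$ the Virasoro generators. We use the coordinate $y=\tan(\vartheta/2)\in\R\cup\{\infty\}$ and identify a vector field $f(y)\partial_y$ with $f$. From now on
\[
I=(-1,1)\,,\qquad A=\al(I)\,,
\]
and $\Delta,J,\iota,\Pc$ refer to $(A,\Omega)$. For $\ell>0$ let $\theta_\ell$ be the automorphism of $B(\hil)$ implemented by the dilation $y\mapsto e^{-\ell}y$, so that $\theta_\ell(A)=\al(e^{-\ell}I)\subset A$. We use the following known properties.
\begin{itemize}
\item[(a1)] Local algebras are factors with standard vector $\Omega$, and $A'=\al(I')$. With a suitable sign, $\Delta^{it}=e^{\pm i\pi t(L_1+L_{-1})}$. The conjugation $J$ implements the reflection $r(y)=1/y$ and commutes with $L_0$ \cite{GF}. The diffeomorphism symmetry of a net is unique \cite{CKLW}, so $JU(\gamma)J=U(r\gamma r)$ up to a phase for all $\gamma\in\mathrm{Diff}_+(S^1)$.
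\item[(a2)] The split property holds \cite{MTW}, and $\tr e^{-sL_0}<\infty$ for all $s>0$ \cite[Theorem B]{HT}. The spectrum of $L_0$ consists of integers, and its kernel is $\mathbb C\Omega$.
\item[(a3)] $e^{-\ell L_0}\iota(a)=\iota(\theta_\ell(a))$ for $a\in A$ \cite[Section 3]{BDL}.
\item[(a4)] For smooth real vector fields $f$, the stress tensor $T(f)$ is essentially self-adjoint on the space $\mathcal D$ of smooth vectors of $L_0$, and $e^{itT(f)}$ implements the flow of $f$. It has zero vacuum expectation and is affiliated with the algebra of any interval containing the support of $f$. We have $U(\gamma)T(f)U(\gamma)^*=T(\gamma_*f)+\text{const}$, and $L_0=T(f_0)$ with $f_0=(1+y^2)/2$. Extending $T$ linearly, $T(f)\Omega=0$ whenever $f$ extends to a holomorphic vector field on the upper half-plane, because $L_n\Omega=0$ for $n\ge-1$ \cite{CKLW}.
\item[(a5)] If $g\ge0$ is smooth with compact support in $\R$, then \cite{FH}
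\[
T(g)\ge-Q(g)\,,\qquad Q(g)=\frac c{12\pi}\int_\R\big((\sqrt g)'\big)^2dy\,.
\]
By M\"obius covariance, $T(g)$ is bounded below for every $g\ge0$ supported in an interval.
\end{itemize}

Any pair of intervals with disjoint closures is M\"obius equivalent to $(e^{-\ell}I,I')$ for a unique $\ell>0$, and its cross ratio is $x=1/\cosh^2(\ell/2)$. By the split property and (a1), the formula
\[
\omega_\ell(a\otimes b')=\omega(\theta_\ell(a)b')
\]
defines a faithful normal state on $A\otimes A'$. We put a hat on the modular objects of this algebra and of the vector $\hat\Omega=\Omega\otimes\Omega$. We identify $\hil\otimes\hil$ with the Hilbert--Schmidt operators on $\hil$ through $u\otimes Jv\mapsto|u)(v|$. Then
\[
\hat\iota(a\otimes JbJ)=|\iota(a))(\iota(b)|\,,\qquad\hat\Delta^{it}k=\Delta^{it}k\Delta^{it}\,.
\]
Since $Jb^*\Omega=\Delta^{1/2}b\Omega$, property (a3) gives
\begin{equation}\label{eq:density}
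\omega_\ell(a\otimes JbJ)=(\iota(b)|e^{-\ell L_0}\iota(a))\,,\qquad a,b\in A\,.
\end{equation}
In other words, \emph{the density of $\omega_\ell$ is $e^{-\ell L_0}$}, a fact which also underlies \cite{Xu}. In particular $e^{-\ell L_0}\in\hat\Pc$.

Let $\xi_\ell\in\hat\Pc$ represent $\omega_\ell$. The standard implementation of $\al(e^{-\ell}I)\vee A'\cong A\otimes A'$ maps $\Omega$ to $\xi_\ell$, and it maps the canonical factor $\mathcal F$ onto $B(\hil)\otimes1$ \cite{DL}. The vacuum on $\mathcal F$ is therefore described by the following operator.

\begin{defn}
Let $\rho_\ell=\xi_\ell\xi_\ell^*$ be the reduced density matrix of $\xi_\ell$ on the first copy of $\hil$. Its eigenvalues $p_1(\ell)\ge p_2(\ell)\ge\dots$ form the \emph{canonical entanglement spectrum}. We write $S_\alpha(\ell)$ for its R\'enyi entropies and $E_C(\ell)=S_1(\ell)$.
\end{defn}

The state $\rho_\ell$ agrees with $\omega$ on $A$. Since $(J\otimes J)\xi_\ell=\xi_\ell$, the same holds on $A'$:
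\begin{equation}\label{eq:marginals}
\tr(\rho_\ell\,a)=\omega(a)\,,\qquad a\in A\cup A'\,.
\end{equation}

\section{R\'enyi entropies in chiral CFT}\label{sec:3}

\subsection{Domination by product states}

We first dominate $\omega_s$ by a product state. For a fixed distance we follow the argument of Hollands and Sanders \cite{HS}. To reach short distances we deform the intervals along a smooth version of Loewner's flow.

\begin{prop}\label{prop:dom}
Let $\kappa>2c/3$. There is a constant $C$ such that, for each $0<s\le1$, some standard unit vector $\Phi\in\Pc$ satisfies
\[
\omega_s\le Cs^{-\kappa}(\hat\Phi|\cdot\hat\Phi)\quad\text{on }A\otimes A'\,,\qquad\hat\Phi=\Phi\otimes\Phi\,.
\]
\end{prop}

\begin{proof}
For $b>1$ let $\Lambda(b)$ be the infimum of those $\lambda$ for which the vacuum on $\al((1,b))\vee\al((-b,-1))$ is dominated by $\lambda$ times a normal product state. This pair of intervals has cross ratio $(b-1)^2/(b+1)^2$, so it is M\"obius equivalent to $(e^{-s}I,I')$ when $b=\coth^2(s/4)$.

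(i) \emph{$\Lambda(b)$ is finite.} Choose an orthonormal basis with $L_0e_n=h_ne_n$ and $Je_n=e_n$. The normal functionals $\phi_n(a)=(e_n|\iota(a))$ on $A$ and $\phi_n'(JaJ)=(\iota(a)|e_n)$ on $A'$ are hermitian and of norm at most one. By \eqref{eq:density} and the Jordan decomposition,
\[
\omega_s=\sum_ne^{-sh_n}\phi_n\otimes\phi_n'\le\sum_ne^{-sh_n}|\phi_n|\otimes|\phi_n'|\le\Big(\sum_ne^{-sh_n/2}|\phi_n|\Big)\otimes\Big(\sum_ne^{-sh_n/2}|\phi_n'|\Big)\,.
\]
The sums converge in norm by (a2).

(ii) \emph{A differential inequality.} Let $u\in C_c^\infty(I)$ be real, even and nonzero. Put $g=u^2$ and
\[
X(y)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{g(y')}{y-y'}\,dy'\,,\qquad m=X(1)=\frac1\pi\int\frac{u(y)^2}{1-y^2}\,dy\,,\qquad Y(y)=X(y)-my\,.
\]
The field $X-ig$ is the boundary value of $z\mapsto\frac1\pi\int g(y')(z-y')^{-1}dy'$. This function is holomorphic on the upper half-plane and near $\infty$, and smooth up to the real line. Hence $X$ and $Y$ are smooth vector fields on the circle, and (a4) gives
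\[
T(Y)\Omega=T(X)\Omega=iT(g)\Omega\,.
\]
The field $Y$ is odd and vanishes at $\pm1$, so its flow preserves $I'$. For $a\in A'$ we thus have $a_t=e^{itT(Y)}ae^{-itT(Y)}\in A'$, and $a_t$ commutes with $T(g)$. By (a5),
\[
\frac d{dt}\|a_t\Omega\|^2=2\operatorname{Re}\big(a_t(-iT(Y))\Omega\,\big|\,a_t\Omega\big)=2(a_t\Omega|T(g)a_t\Omega)\ge-2Q(g)\|a_t\Omega\|^2\,.
\]
Integrating, we obtain
\begin{equation}\label{eq:gronwall}
\omega(a^*a)\le e^{2Q(g)t}\,\omega(a_t^*a_t)\,,\qquad a\in A'\,,\quad t\ge0\,.
\end{equation}

(iii) \emph{The growth of $\Lambda$.} For $y\ge1$, the ratio $X(y)/y=\frac1\pi\int g(y')(y^2-y'^2)^{-1}dy'$ is strictly decreasing, and it is $O(y^{-2})$ at infinity. So $Y<0$ on $(1,\infty)$, and the flow carries a point $b\ge2$ to $2$ in the time
\[
t(b)=\int_2^b\frac{dy}{my-X(y)}\le\frac{\log b}m+C\,.
\]
At that time it maps $(1,b)$ onto $(1,2)$ and $(-b,-1)$ onto $(-2,-1)$. Normal product states therefore pull back to normal product states, and \eqref{eq:gronwall} gives
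\[
\Lambda(b)\le e^{2Q(g)t(b)}\Lambda(2)\le Cb^{2Q(g)/m}\,,\qquad\frac{2Q(g)}m=\frac c6\,\frac{\int u'(y)^2\,dy}{\int u(y)^2(1-y^2)^{-1}dy}\,.
\]
For $u=1-y^2$ on $I$ the two integrals are $8/3$ and $4/3$, so the exponent is $c/3$. Approximating this function in $H^1_0(I)$ by even test functions, we can arrange $2Q(g)/m\le\kappa/2$.

For $s\le1$ we have $2\le\coth^2(s/4)\le Cs^{-2}$. Hence $\omega_s\le Cs^{-\kappa}\varphi\otimes\varphi'$ for some normal states $\varphi$ of $A$ and $\varphi'$ of $A'$. Let $\Phi\in\Pc$ represent the faithful state $a\mapsto\frac13(\omega(a)+\varphi(a)+\varphi'(Ja^*J))$. Since $J\Phi=\Phi$, we have $\varphi\otimes\varphi'\le9(\hat\Phi|\cdot\hat\Phi)$.
\end{proof}

This domination has a strong consequence for states with vacuum marginals. No energy condition is needed here.

\begin{prop}\label{prop:trace}
Let $\kappa>2c/3$. There is a constant $C$ such that every density matrix $\rho$ on $\hil$ which agrees with $\omega$ on $A$ and on $A'$ satisfies
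\[
\|e^{-sL_0/2}\rho^{1/2}\|_1^2\le Cs^{-\kappa}\,,\qquad0<s\le1\,.
\]
\end{prop}

\begin{proof}
Take $\Phi$ and $\lambda=Cs^{-\kappa}$ from Proposition \ref{prop:dom}. The vector $\hat\Phi=|\Phi)(\Phi|$ is standard and lies in $\hat\Pc$. By (p3), $\omega_s$ has a density $k$ relative to $\hat\Phi$, with $k\in\hat\Pc$ and $\lambda\hat\Phi-k\in\hat\Pc$. Regard $k$ as a Hilbert--Schmidt operator. By \eqref{eq:density},
\begin{equation}\label{eq:k}
(\iota_\Phi(b)|k^*\iota_\Phi(a))=(\iota(b)|e^{-sL_0}\iota(a))\,,\qquad a,b\in A\,,
\end{equation}
so $k$ is a positive operator. For $\varepsilon>0$ we know that $e^{-\varepsilon L_0}\in\hat\Pc$. Pairing it with $\lambda\hat\Phi-k$ gives
\[
\tr(e^{-\varepsilon L_0}k)\le\lambda(\Phi|e^{-\varepsilon L_0}\Phi)\le\lambda\,.
\]
Letting $\varepsilon\to0$ we find $\tr k\le\lambda$.

Let $(u_j)$ be an orthonormal basis of $\hil$. By Lemma \ref{lem:interp}, $\rho^{1/2}u_j=\iota(y_j)$ with $y_j\in A$, and $Wu_j=\iota_\Phi(y_j)$ defines an operator with $\|W\|_2\le1$. Equation \eqref{eq:k} says that $\rho^{1/2}e^{-sL_0}\rho^{1/2}=W^*kW$. Therefore
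\[
\|e^{-sL_0/2}\rho^{1/2}\|_1=\|k^{1/2}W\|_1\le\|k^{1/2}\|_2\|W\|_2\le\lambda^{1/2}\,.\qedhere
\]
\end{proof}

\subsection{Energy and eigenvalue estimates}

By \eqref{eq:marginals}, the energy of $\rho_\ell$ can only be concentrated at the endpoints of $I$. We bound it by comparing $\xi_\ell$ with another purification of $\omega_\ell$, which agrees with the vacuum across these points.

\begin{prop}\label{prop:energy}
For all $\ell>0$ we have $\tr(\rho_\ell L_0)\le C\max\{1,1/\ell\}$.
\end{prop}

\begin{proof}
Fix an even function $w\in C_c^\infty(I)$, with $0\le w\le1$ and $w=1$ near $0$. Put
\[
s=\min\{1,\ell/2\}\,,\qquad g_0(y)=f_0(y)\,w(s^{-1}\log|y|)^2\,,\qquad G=T(g_0)+Q(g_0)\ge0\,.
\]
Then $g_0$ is supported in $e^sI$, the ratio $g_0/f_0$ is $r$-invariant, and $Q(g_0)\le C/s$.

(i) Call a bounded operator $R$ on $\hil$ \emph{admissible} if $R\otimes1$ preserves the natural cone of $A\otimes N$ for every von Neumann algebra $N$ with a standard vector. This property is stable under products, positive multiples and strong limits, and it holds for standard implementations of automorphisms of $A$. It holds for $e^{-tL_0}$, since by (a3) the operator $e^{-tL_0}\otimes1$ maps the vector $\iota(z)$, $z\in A\otimes N$, to $\iota((\theta_t\otimes\mathrm{id})z)$. We claim that $e^{-tG}$ is admissible.

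For $\varepsilon>0$, the field $f=g_0+\varepsilon f_0$ is strictly positive and $f/f_0$ is $r$-invariant. Parametrizing the circle by the flow time of $f$, we find a diffeomorphism $\gamma$ which fixes $\pm1$, commutes with $r$, and carries $f_0$ to a positive multiple of $f$. Let $V$ be the standard implementation of $\mathrm{Ad}\,U(\gamma)|_A$. The unitary $V^*U(\gamma)$ lies in $A'$, and by (a1) it commutes with $J$ up to a phase. It thus lies in $A\cap A'=\mathbb C$. By (a4), $e^{-tT(f)}$ is a positive multiple of $Ve^{-t'L_0}V^*$ for some $t'>0$, so it is admissible. As $\varepsilon\to0$, the operators $T(f)\ge-Q(g_0)$ converge to $T(g_0)$ on the common core $\mathcal D$. The semigroups then converge strongly, which proves the claim.

(ii) Since $s<\ell$, the formula $a\otimes b'\mapsto\omega(\theta_\ell(a)b')$ defines a normal state on $\al(e^sI)\otimes A'$. Let $v\in\hil\otimes\hil$ be a vector representing it. Then $v$ induces $\omega_\ell$ on $A\otimes A'$, and it induces the vacuum on $\al(e^sI)\otimes1$, which contains $e^{-tG}\otimes1$. Lemma \ref{lem:BD}, with $M=A\otimes A'$ and $R=e^{-tG}\otimes1$, yields
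\[
\tr\rho_\ell(1-e^{-tG})\le2\,\omega(1-e^{-tG})\le2t\,(\Omega|G\Omega)=2t\,Q(g_0)\,.
\]
Dividing by $t$ and letting $t\to0$, we get $\tr\rho_\ell T(g_0)\le Q(g_0)$ in the sense of quadratic forms.

(iii) Write $f_0=g_0+g_1+g_2$, with $g_1,g_2\ge0$ smooth and supported in $I$ and $I'$ respectively. The operators $T(g_1)$ and $T(g_2)$ are bounded below. By \eqref{eq:marginals} their distributions in $\rho_\ell$ are those of the vacuum, so their expectations vanish. The form sum of the three operators $T(g_i)$ is a self-adjoint extension of $L_0|_{\mathcal D}$, hence it equals $L_0$. We conclude that $\tr(\rho_\ell L_0)\le Q(g_0)\le C/s$.
\end{proof}

We can now combine the two estimates.

\begin{thm}\label{thm:main}
Let $\al$ be a conformal net with central charge $c$. Let $\kappa>2c/3$ and $\beta=1/(1+\kappa)$. There is a constant $C$ such that, for all $\ell>0$ and $n\ge1$,
\begin{equation}\label{eq:main}
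p_n(\ell)\le\frac Cn\Big(\frac{n_\ell}n\Big)^\beta\,,\qquad n_\ell=\max\{1,\ell^{-\kappa}\}\,.
\end{equation}
In particular, for any two intervals with disjoint closures, the vacuum R\'enyi entropy $S_\alpha$ of the canonical intermediate type I factor is finite for every $\alpha>\alpha_c=(2c+3)/(2c+6)$.
\end{thm}

\begin{proof}
Put $E=\max\{1,1/\ell\}$. For $0<s\le1$ write $\rho_\ell^{1/2}=B_1+B_2$, with $B_1=e^{-sL_0/2}\rho_\ell^{1/2}$. By \eqref{eq:marginals} and Proposition \ref{prop:trace}, $\|B_1\|_1^2\le Cs^{-\kappa}$. By Proposition \ref{prop:energy} and the inequality $(1-e^{-t})^2\le t$, we have $\|B_2\|_2^2\le CsE$. Ky Fan's inequality for singular values gives
\[
p_{2n-1}(\ell)^{1/2}\le\frac{\|B_1\|_1}n+\frac{\|B_2\|_2}{\sqrt n}\,,\qquad\text{hence}\qquad p_{2n}(\ell)\le p_{2n-1}(\ell)\le C\Big(\frac{s^{-\kappa}}{n^2}+\frac{sE}n\Big)\,.
\]
Choose $s=(nE)^{-\beta}$. Since $\kappa\beta=1-\beta$, both terms equal $E^{\kappa\beta}n^{-1-\beta}$, and this proves \eqref{eq:main}. Finally, $\sum p_n^\alpha$ converges if $\alpha(1+\beta)>1$, and $1/(1+\beta)$ decreases to $\alpha_c$ as $\kappa$ decreases to $2c/3$.
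\end{proof}

The threshold is $\alpha_c=4/7$ for the Ising net and $\alpha_c=5/8$ for the $U(1)$-current. The theorem applies equally to all loop group nets and to the Virasoro nets of every admissible central charge. No rationality and no embedding into free fermions is required.

\section{Asymptotics at short and large distance}\label{sec:4}

We begin with nearby intervals, for which $1-x=\tanh^2(\ell/2)$ tends to zero.

\begin{cor}\label{cor:log}
Let $\alpha>\alpha_c$. Then $S_\alpha(\ell)$ is bounded for $\ell\ge1$, and
\[
\limsup_{\ell\to0}\frac{S_\alpha(\ell)}{-\log(1-x)}\le\frac c3\,.
\]
\end{cor}

\begin{proof}
By monotonicity we may assume $\alpha<1$. Take $\kappa>2c/3$ so small that $\alpha(1+\beta)>1$. H\"older's inequality bounds the sum of $p_n^\alpha$ over $n\le n_\ell$ by $n_\ell^{1-\alpha}$, and \eqref{eq:main} bounds the rest by $Cn_\ell^{1-\alpha}$. So $S_\alpha(\ell)\le\log n_\ell+C$, and $\kappa$ can be taken arbitrarily close to $2c/3$.
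\end{proof}

The logarithmic order cannot be improved. For $\alpha\le1$, the entropy $S_\alpha$ is at least half the mutual information, and for completely rational nets the latter is $-\frac c6\log(1-x)+O(1)$ \cite[Corollary 4.1]{Xu}.

We turn to distant intervals. Let $\Pi_n$ be the projection onto $\ker(L_0-n)$. Let $h$ be the lowest positive eigenvalue of $L_0$ and $d=\tr\Pi_h$. Since $L_{-2}\Omega\ne0$, we have $h\in\{1,2\}$. Consider the even probability measure
\[
d\nu_h(s)=\frac{2^{2h}}{2\pi\,\Gamma(2h)}|\Gamma(h+is)|^2ds\,,\qquad\int e^{2\pi its}d\nu_h(s)=(\cosh\pi t)^{-2h}\,,
\]
and the operator $K_h$ on $L^2(\nu_h)$ with kernel
\begin{equation}\label{eq:kernel}
K_h(s,s')=\frac1{2\cosh(\pi(s-s')/2)}=\int_\R\frac{e^{2\pi it(s-s')}}{\cosh2\pi t}\,dt\,.
\end{equation}
The integral representation shows that $K_h$ is positive with trace $1/2$. With $\eta(t)=-t\log t$, the numbers
\[
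N_h=\tr K_h^2\,,\qquad\Sigma_h=\tr\eta(K_h^2)
\]
are therefore finite. Using $1/(4\cosh^2(u/4))=\int2t\,e^{itu}dt/\sinh2\pi t$, we compute
\[
N_h=\frac2{\pi^2}\int_0^\infty\frac{\tau\,d\tau}{\sinh\tau\,\cosh^{4h+1}\tau}=\frac14-\frac1{\pi^2}\sum_{j=1}^{2h}\frac1j\int_0^\infty\frac{d\tau}{\cosh^{2j}\tau}\,.
\]
The second equality follows by writing $1/(\sinh\tau\cosh^{4h+1}\tau)$ as $2/\sinh2\tau-\sum_{j=1}^{2h}\sinh\tau/\cosh^{2j+1}\tau$ and integrating by parts. The last integrals are $1$, $2/3$, $8/15$, $16/35$ for $j=1,\dots,4$, which gives the values in \eqref{eq:intro2}.

\begin{lem}\label{lem:first}
Put $\varepsilon=e^{-h\ell}$ and $\chi=\int_\R\Delta^{it}\Pi_h\Delta^{it}\,dt/\cosh2\pi t$. For large $\ell$,
\[
\|\xi_\ell-\Pi_0-\varepsilon\chi\|_2\le C\varepsilon e^{-\ell/5}\,.
\]
Moreover $\Pi_0\chi=\chi\Pi_0=0$, and the nonzero singular values of $\chi$ are the nonzero eigenvalues of $K_h$, each repeated $d$ times.
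\end{lem}

\begin{proof}
Choose an orthonormal basis $e_1,\dots,e_d$ of $\Pi_h\hil$ with $Je_i=e_i$. The vectors $\iota(a)$ with $a=a^*$ are dense among the $J$-fixed vectors. As $d<\infty$, there are self-adjoint $a_i\in A$ with $\Pi_h\iota(a_i)=e_i$, and we may assume $\omega(a_i)=0$. We rescale them as in \cite{FJ}, setting $b_i=e^{h\ell/5}\theta_{\ell/5}(a_i)$. By (a2) and (a3),
\[
\iota(b_i)=e^{-(\ell/5)(L_0-h)}\iota(a_i)=e_i+O(e^{-\ell/5})\,.
\]
The self-adjoint operator $z=\varepsilon\sum_ib_i\otimes Jb_iJ$ of $A\otimes A'$ therefore satisfies
\[
\hat\iota(z)=\varepsilon\Pi_h+O(\varepsilon e^{-\ell/5})\,,\qquad\|z\|^2\le Ce^{-6h\ell/5}\le C\varepsilon e^{-\ell/5}\,.
\]
For large $\ell$ we can apply Lemma \ref{lem:trial} to $z$, recalling that $\hat\Omega=\Pi_0$. It gives a vector $\zeta\ge\hat\Omega/2$ and the density $k$ of the functional it represents, with
\[
\zeta=\Pi_0+\varepsilon\chi+O(\varepsilon e^{-\ell/5})\,,\qquad k=\Pi_0+\varepsilon\Pi_h+O(\varepsilon e^{-\ell/5})
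\]
in Hilbert--Schmidt norm. The density of $\omega_\ell$ is $e^{-\ell L_0}=\Pi_0+\varepsilon\Pi_h+O(\varepsilon e^{-\ell})$. Lemma \ref{lem:stable} now gives $\|\xi_\ell-\zeta\|_2\le C\varepsilon e^{-\ell/5}$, which is the first claim.

The relations $\Pi_0\chi=\chi\Pi_0=0$ follow from $\Delta^{it}\Omega=\Omega$. All vectors of $\Pi_h\hil$ are annihilated by $L_1$. By (a1) and the usual matrix coefficient of a lowest weight vector of the M\"obius group, $(e_i|\Delta^{it}e_j)=\delta_{ij}(\cosh\pi t)^{-2h}$. So the $e_i$ generate orthogonal cyclic subspaces for $\Delta^{it}$. Each is a copy of $L^2(\nu_h)$, with $e_i=1$ and $\Delta^{it}=e^{2\pi its}$. By \eqref{eq:kernel}, $\chi$ has kernel $K_h(s,-s')$ on each copy, and it vanishes on their orthogonal complement. Since $\nu_h$ is even, the last claim follows.
\end{proof}

Entropy is not norm continuous in infinite dimension, so this lemma alone does not determine $E_C$. Theorem \ref{thm:main} supplies the missing control of the small eigenvalues.

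\begin{thm}\label{thm:long}
For every conformal net, as $\ell\to\infty$,
\[
E_C(\ell)=d\,e^{-2h\ell}\Big[(2h\ell+1)N_h+\Sigma_h+O(\ell e^{-\ell/5})\Big]\,.
\]
In particular \eqref{eq:intro2} holds, since $e^{-\ell}\sim x/4$.
\end{thm}

\begin{proof}
Let $\mu_1\ge\mu_2\ge\dots$ be the squared singular values of $\chi$. Then $\sum\mu_n=dN_h$, $\sum\eta(\mu_n)=d\Sigma_h$, $\sum\mu_n^{1/2}=d/2$ and $\mu_n\le1/4$. Put $q_n=p_{n+1}(\ell)/\varepsilon^2$. The singular values of $\xi_\ell$ are $p_n(\ell)^{1/2}$, and those of $\Pi_0+\varepsilon\chi$ are $1,\varepsilon\mu_1^{1/2},\varepsilon\mu_2^{1/2},\dots$ The $\ell^2$ distance between two such sequences is at most the Hilbert--Schmidt distance of the operators (Mirsky's inequality). Lemma \ref{lem:first} and the Cauchy--Schwarz inequality thus give
\[
\delta:=\sum\nolimits_nt_n\le Ce^{-\ell/5}\,,\qquad t_n=|q_n-\mu_n|\,.
\]
Fix $\alpha\in(\alpha_c,1)$ and note that $\alpha>1/2$. By Corollary \ref{cor:log}, $\sum t_n^\alpha\le\sum q_n^\alpha+\sum\mu_n^\alpha\le C\varepsilon^{-2\alpha}$. For large $\ell$ we have $t_n\le1/2$ and $q_n\le1$, so $|\eta(q_n)-\eta(\mu_n)|\le\eta(t_n)$. If $\delta>0$, Jensen's inequality for the weights $t_n/\delta$ yields
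\[
\sum_n\eta(t_n)\le\frac\delta{1-\alpha}\log\frac{\sum_nt_n^\alpha}\delta=O(\ell e^{-\ell/5})\,.
\]
Hence $\sum q_n=dN_h+O(e^{-\ell/5})$ and $\sum\eta(q_n)=d\Sigma_h+O(\ell e^{-\ell/5})$. Since $p_1=1-\varepsilon^2\sum q_n$, we have $\eta(p_1)=\varepsilon^2\sum q_n+O(\varepsilon^4)$. The theorem follows from
\[
E_C(\ell)=\eta(p_1)+\varepsilon^2\log(\varepsilon^{-2})\sum\nolimits_nq_n+\varepsilon^2\sum\nolimits_n\eta(q_n)\,.\qedhere
\]
\end{proof}

\begin{remark}
For the $U(1)$-current ($h=d=1$) and for the Virasoro nets ($h=2$, $d=1$) we obtain, respectively,
\[
E_C\sim\Big(\frac1{32}-\frac1{6\pi^2}\Big)x^2\log\frac1x\,,\qquad E_C\sim\Big(\frac1{256}-\frac8{315\pi^2}\Big)x^4\log\frac1x\,.
\]
The second formula does not depend on $c$. For the $SU(n)$ loop group nets, the first one is multiplied by $n^2-1$ at every level. The mutual information is $O(x^{2h})$ \cite[Theorem 1.1]{Xu}, so in every conformal net $E_C$ exceeds it by at least a constant times $\log(1/x)$ as $x\to0$.
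\end{remark}

\section{Outlook}\label{sec:5}

We do not know whether $S_\alpha$ is finite for all $\alpha>0$. The threshold $\alpha_c$ is not optimal in general, since R\'enyi entropies are additive under tensor products of nets, while $\alpha_c$ tends to $1$ along tensor powers. The proof of Theorem \ref{thm:main} uses only two properties of $\rho_\ell$, its marginals and its energy. Reaching all orders will presumably require finer information on the modular conjugation of two intervals.

We have treated local nets only, so the free Fermi net of \cite{LX,PW} is not covered by our statements. We expect the proofs to carry over to the graded case. As a formal check, the values $h=1/2$ and $d=2$ in \eqref{eq:intro2} give $N_{1/2}=1/4-1/\pi^2\approx0.149$ for the coefficient of $x\log(1/x)$ in $2E_C$. The fit reported in \cite{BC} for this quantity is $0.15$.

Finally, Lemmas \ref{lem:BD}--\ref{lem:trial} hold for any von Neumann algebra with a standard vector. Diffeomorphism covariance is used in Propositions \ref{prop:dom} and \ref{prop:energy}. Analogues of these two estimates would be the natural route to a power law in massive two-dimensional models.

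\end{document}
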